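# Exact Dephasing Law for the Spectral Form Factor of Interacting Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free fermions with chaotic single-particle dynamics have a spectral form factor (SFF) that grows exponentially in time, whereas many-body chaos requires linear growth. Liao and Galitski proposed that interactions turn one behavior into the other by dephasing. They found a diffuson mass at fixed interaction field, but did not obtain the SFF. We compute the SFF, with proof, in a periodically driven version of their setting: a finite density of fermions on $N$ modes evolves under a Haar-random single-particle unitary and a random two-body interaction. We find $K(t)\simeq t\,(1-e^{-\gamma t})^{-(t-1)}$, where $\gamma$ is an explicit dephasing rate. The relative error is $O(t^6\log^3N/\sqrt{N\gamma})$, and the result depends on the distribution of the couplings only through their variance. The formula contains the exponential ramp, the linear ramp and the crossover between them. We also show that for a rank-one interaction of the same strength, $K(2)$ diverges with $N$.

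---

Chaotic quantum systems are expected to have the level statistics of random matrices [1]. In the SFF this appears as a linear ramp, which for a single particle comes from the interference of a periodic orbit with its time translates [2]. For many-body systems the ramp has been derived at large local dimension [3,4], in a random phase approximation [5], and from saddle points of the Sachdev-Ye-Kitaev (SYK) model [6]. It has been proved at finite local dimension for dual-unitary circuits [7] and for Hamiltonians built from them [8]. For the SYK model, the rigorous estimates of Ref. [9] reach times of order $\sqrt{\log N}$, before the ramp begins.

How the linear ramp develops out of single-particle chaos is a separate question. Free fermions filling random-matrix levels have an exponential ramp [10]. For a Haar-random $N\times N$ unitary, Flynn, Vidmar and Ikeda computed the SFF on the full Fock space exactly; it equals $(1+N/t)^t$ when $t$ divides $N$ [11]. They studied the crossover to the linear ramp numerically. Liao and Galitski [12] argued that interactions dephase the time translations of individual particles and spare only the global translation. In the $\mathrm{SYK}_2+\mathrm{SYK}_2^2$ model they showed perturbatively that the diffuson around a particular saddle acquires a mass, at fixed Hubbard-Stratonovich field. They left open the average of the diffuson determinant over that field, and with it the SFF.

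In this Letter we carry out the whole calculation in a kicked model, including all averages and the comparison of all saddles. The result is

$$K(t)\simeq t\,\mathcal D,\qquad \mathcal D=\left(1-e^{-\gamma t}\right)^{-(t-1)}. \tag{1}$$

The factor $t$ counts global time translations, and $\mathcal D$ is the determinant of a diffuson with mass $\gamma$. Damping of mismatched time shifts is known for coupled subsystems of large dimension [3,4]. We know of no earlier formula for the crossover at finite density of identical particles.

We first give a heuristic reading of Eq. (1), and then state the theorem and its consequences. The proofs are in the Supplemental Material and do not use the heuristic argument.

In a periodic many-fermion path, the particles are permuted after time $t$. An exchange cycle of $m$ particles is a single-particle orbit of length $mt$, and it enters each of the two traces with weight $1/m$. It interferes with its $mt$ time translates. Suppose that almost all particles share one time shift between the forward and backward paths. There are $t$ choices for this shift. For a given cycle, $m$ translates are in step with it and $m(t-1)$ are not. The latter pick up independent interaction phases on the two paths, each of variance $\gamma$ per period, and are damped by $e^{-\gamma mt}$. Allowing any number of such cycles gives

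$$t\,\exp\Big[\sum_{m\ge1}\frac{m(t-1)}{m^2}e^{-\gamma mt}\Big]=t\,\mathcal D .$$

We now define the model. There are $M=\nu N$ fermions on $N$ modes, with Floquet operator

$$W=\Gamma(u)\,e^{-iV},\qquad V=\frac{g}{\sqrt{2N}}\sum_{i,j=1}^N J_{ij}\,n_in_j . \tag{2}$$

Here $u$ is Haar distributed on $U(N)$, and $\Gamma(u)$ is its action on Slater determinants. The $J_{ij}$ are independent of $u$ and of each other. Their common law is symmetric, with unit variance and a finite exponential moment; Gaussian and $\pm1$ couplings are examples. The same $u$ and $J$ act in every period. With the trace taken over $M$-particle states, let

$$K(t)=\mathbb E\,|\mathrm{Tr}\,W^t|^2,\qquad \gamma=g^2\nu(1-\nu).$$

**Theorem.** *Fix $\nu_0>0$, $\gamma_0>0$ and the law of $J_{ij}$. There are constants $c,C>0$ with the following property. Let $N\ge2$, $\nu_0\le\nu\le1-\nu_0$ and $0<\gamma\le\gamma_0$. Let $t\geq1$ be an integer such that*

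$$\varepsilon:=\frac{t^6\log^3N}{\sqrt{N\gamma}}\le c .$$

*Then*

$$\left|\frac{K(t)}{t\,(1-e^{-\gamma t})^{-(t-1)}}-1\right|\le C\varepsilon . \tag{3}$$

At fixed $g$, Eq. (3) gives the unitary-class ramp $K(t)\simeq t$ throughout $1\ll t\ll N^{1/12}/\sqrt{\log N}$.

At weak coupling, for $\gamma t^2\ll1$, it gives the exponential ramp $K\simeq t(\gamma t)^{-(t-1)}$. For fixed $t$ the theorem applies whenever $\gamma\gg\log^6N/N$. At that end of its range it reaches, up to logarithms, the free value of order $N^{t-1}$ per particle-number sector.

The theorem covers the entire crossover when $N\to\infty$ and $\gamma\to0$ with $\gamma\ge N^{-1/14}$. At fixed $x=\gamma t$ we get $\gamma\log K\to-x\log(1-e^{-x})$. Thus the SFF peaks at $t\simeq\gamma^{-1}\log2$, where $\log K\simeq\gamma^{-1}\log^22$. It then falls onto the linear ramp according to

$$\frac{K(t)}{t}\to\exp(e^{-s}),\qquad t=\left\lfloor\frac{\log\gamma^{-1}+\log\log\gamma^{-1}+s}{\gamma}\right\rfloor. \tag{4}$$

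The Thouless time is therefore asymptotic to $\gamma^{-1}\log\gamma^{-1}$, with no further dependence on $N$.

The structure of the coupling matrix matters. In a suitable basis, the $\mathrm{SYK}_2^2$ interaction of Ref. [12] has the rank-one form $\frac U2(\sum_i\lambda_in_i)^2$, where the $\lambda_i$ are the eigenvalues of a random matrix. For independent $\lambda_i$ we prove the following.

**Proposition.** *In Eq. (2), replace $V$ by $\frac U2(\sum_i\lambda_in_i)^2$, with independent standard Gaussian $\lambda_i$. Then for all $N$, $M$ and $U$,*

$$K(2)\ge\frac{\min(M,N-M)+1}{\sqrt{4+U^2N^2}} . \tag{5}$$

For $U=g/\sqrt N$ the pair couplings have the same covariance as in Eq. (2), yet $K(2)$ grows at least as $\sqrt N$. So the mean dephasing rate alone does not determine the SFF when the couplings are dependent.

Our results concern kicked dynamics at times far below the many-body Heisenberg time. They do not cover the plateau or the static Hamiltonian of Ref. [12]. We have not optimized the power of $t$ in $\varepsilon$.

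---

# Supplemental Material

## I. Introduction

Sections II–V prove the Theorem, and Sec. VI proves the Proposition. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\nu_0$, $\gamma_0$ and the law of $J_{ij}$. The upper bound on $\varepsilon$ is chosen last. Small $\varepsilon$ forces both $N$ and $N\gamma$ to be large. Put

$$v=\nu(1-\nu),\qquad L=t^2\log^2N,\qquad \delta=\sqrt{L/N}.$$

A quantity is *negligible* if, for each fixed $A$, it is smaller than $N^{-At^2}$ once $N$ is large. For example, $N^{Ct^2}e^{-cL}$ is negligible. Since $\mathcal D\ge1$, negligible terms can be absorbed into the error in Eq. (3). We write $|\cdot|$ for Euclidean and Hilbert-Schmidt norms.

## II. Derivation of the σ-model

### A. Average over the interaction

We may replace $n_i$ by $n_i-\nu$ in $V$. The difference is a constant plus a one-body term, and the latter is absorbed into $u$ by Haar invariance.

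Expand $|\mathrm{Tr}\,W^t|^2$ in a forward path $(A_1,\dots,A_t)$ and a backward path $(B_1,\dots,B_t)$ of occupied sets. Let $\mathbf 1_A$ impose $|A_s|=M$ for all $s$, and define $\mathbf 1_B$ likewise. The *history* of mode $i$ is $\xi_i=(a_i,b_i)$, where $a_i=\{s:i\in A_s\}$ and $b_i=\{s:i\in B_s\}$. Define the following functions of a history:

$$x_s=1_{s\in a}-\nu,\qquad y_s=1_{s\in b}-\nu,\qquad d_s=x_s-y_s .$$

For any function $\varphi$ of a history, write $[\varphi]=\sum_i\varphi(\xi_i)$. The constraint $\mathbf 1_A$ gives $[x_s]=0$ and $[x_s^2]=Nv$, and $\mathbf 1_B$ gives the same for $y_s$.

Let $\chi$ be the characteristic function of $J_{ij}$. Averaging over $J$ gives each pair of paths the weight

$$f=\prod_{i,j}\chi\Big(\frac{gE_{ij}}{\sqrt{2N}}\Big),\qquad E_{ij}=\sum_s\big(x_s(\xi_i)x_s(\xi_j)-y_s(\xi_i)y_s(\xi_j)\big). \tag{S1}$$

Near zero, $-\log\chi(h)=h^2/2+\sum_{l\ge4}c_lh^l$ with $|c_l|\le C^l$. The arguments in Eq. (S1) are $O(t/\sqrt N)$. Hence, for all histories,

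$$0<f\le e^{-\mathcal E/2},\qquad \mathcal E=\frac{g^2}{4N}\sum_{i,j}E_{ij}^2 . \tag{S2}$$

### B. Average over the single-particle unitary

This step is Zirnbauer's color-flavor transformation [13]. We derive the form that we need.

Let $\mathbb F$ be the Fock space of the $tN$ modes $(s,i)$, and let $\sigma$ be the $t\times t$ cyclic shift. Grouping the modes by $s$ gives

$$\mathrm{Tr}\,W^t=\pm\mathrm{Tr}_{\mathbb F}\big[\Gamma(1\otimes u)\,e^{-i\sum_sV(A_s)}\,\mathbf 1_A\,\Gamma(\sigma\otimes1)\big].$$

For any operator $O$, the map $\mathrm{Ad}\,O:X\mapsto OXO^\dagger$ has trace $|\mathrm{Tr}\,O|^2$. Therefore

$$K=\mathrm{Tr}\big[P\,f\,\mathbf 1_A\mathbf 1_B\,\mathrm{Ad}\,\Gamma(\sigma\otimes1)\big].$$

Here $f\mathbf 1_A\mathbf 1_B$ acts by multiplication on $|A\rangle\langle B|$, and $P=\mathbb E\,\mathrm{Ad}\,\Gamma(1\otimes u)$ is the orthogonal projection onto the commutant of $U(N)$. By skew Howe duality [14], this commutant is spanned by the operators $\Gamma(Z\otimes1)$ with $Z\in\mathbb C^{t\times t}$.

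Write $Z=Y(1-Y^\dagger Y)^{-1/2}$ with $Y^\dagger Y<1$. Define

$$\psi_Y(a,b)=\det(1-Y^\dagger Y)^{1/2}\det Z_{a,b},$$

where $Z_{a,b}$ has rows $a$ and columns $b$, and $\psi_Y=0$ if $|a|\ne|b|$. Grouping the modes by $i$ changes only the signs of the basis vectors. In that basis the normalized operator $\Gamma(Z\otimes1)$ has entries $\prod_i\psi_Y(\xi_i)$.

Up to fixed signs, the $\psi_Y(a,b)$ are the maximal minors of the $2t\times t$ isometry

$$X=\begin{pmatrix}Y\\(1-Y^\dagger Y)^{1/2}\end{pmatrix},$$

with rows $a$ from the upper block and rows $b^c$ from the lower block. So the unit vectors $\psi_Y^{\otimes N}$ are coherent states of the irreducible $U(2t)$ representation with highest weight $(N^t,0^t)$. Its dimension is

$$\prod_{i,j=1}^t\frac{N+i+j-1}{i+j-1}\le(N+1)^{t^2}.$$

The invariant measure $\det(1+Z^\dagger Z)^{-2t}dZ$ equals the flat measure $dY$, as one sees by changing variables in the singular values. The ball $Y^\dagger Y<1$ has volume $\pi^{t^2}/\prod_{i,j}(i+j-1)$ [15]. By Schur's lemma, $P$ is the dimension times the average projector onto a coherent state.

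Let a prime on a matrix or vector denote the cyclic time shift, so that $Y'=\sigma Y\sigma^{-1}$. We obtain the exact formula

$$K=c_N\int dY\,I(Y),\qquad I(Y)=\sum_{\xi_1,\dots,\xi_N}f\,\mathbf 1_A\mathbf 1_B\prod_i\overline{\psi_Y(\xi_i)}\,\psi_{Y'}(\xi_i), \tag{S3}$$

with

$$c_N=\pi^{-t^2}\prod_{i,j=1}^t(N+i+j-1)=(N/\pi)^{t^2}\big(1+O(t^3/N)\big).$$

Let $\mathbb E_Y$ denote the average over independent histories with law $|\psi_Y|^2$. For any function $F$ of the histories, the Cauchy-Schwarz inequality gives

$$\Big|\sum_{\xi_1,\dots,\xi_N} F\prod_i\overline{\psi_Y(\xi_i)}\,\psi_{Y'}(\xi_i)\Big|\le(\mathbb E_Y|F|^2)^{1/2}. \tag{S4}$$

The total mass $c_N\int dY$ is at most $(N+1)^{t^2}$. Any region where $I$ is uniformly negligible can therefore be discarded.

## III. Saddle points

### A. Localization

Put $\rho_s=(YY^\dagger)_{ss}-\nu$, and let $Y_{\rm off}$ be the off-diagonal part of $Y$. For a large constant $C_1$, let

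$$\Omega=\{Y:\ \max_s|\rho_s|\le\delta,\ |Y_{\rm off}|\le r\},\qquad r^2=\frac{C_1t^3L}{N\gamma}.$$

**Lemma 1.** *$I(Y)$ is negligible unless $Y\in\Omega p$ for some permutation matrix $p$.*

*Proof.* By the description of $\psi_Y$ through minors, the random set $a\sqcup b^c$ is determinantal with projection kernel $Q=XX^\dagger$. Denote the blocks of $Q$ by $Q^{\pm\pm}$. Then $\mathbb E_Yx_s=\rho_s$ and

$$\kappa_{ss'}:=\mathrm{Cov}(x_s,y_{s'})=|Q^{+-}_{ss'}|^2\ge0 .$$

Since $Q^2=Q$, the squared moduli of the off-diagonal entries in a row of $Q$ sum to the variance of the corresponding $x_s$ or $y_s$.

Consider the event that all empirical means of $x_s$, $y_s$ and $x_sy_{s'}$ lie within $\delta$ of their expectations. By Hoeffding's inequality it fails with probability at most $6t^2e^{-2L}$. If some $|\mathbb E_Yx_s|$ or $|\mathbb E_Yy_s|$ exceeds $\delta$, then $\mathbf 1_A\mathbf 1_B$ vanishes on this event, and Eq. (S4) shows that $I(Y)$ is negligible.

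Otherwise, all row and column sums of $\kappa$ are at most $v+\delta$. On the same event, $q_{ss'}=[x_sy_{s'}]/N$ satisfies $|q_{ss'}-\kappa_{ss'}|\le2\delta$. Assume also that $\mathbf 1_A\mathbf 1_B=1$. Then

$$\mathcal E=\frac{g^2}{4N}\sum_{s,s'}\big([x_sx_{s'}]^2+[y_sy_{s'}]^2-2[x_sy_{s'}]^2\big)\ge\frac{g^2N}{2}\sum_s\Big(v^2-\sum_{s'}q_{ss'}^2\Big).$$

Let $p(s)$ index a largest entry in row $s$ of $\kappa$. This choice depends only on $Y$. Set

$$e_s=v-q_{sp(s)}=\frac{[(x_s-y_{p(s)})^2]}{2N}\ge0 .$$

The other entries in that row of $\kappa$ sum to at most $e_s+3\delta$, and each is at most $(v+\delta)/2$. Their squares therefore sum to at most $0.6\,ve_s+C\delta^2$; to see this, treat $e_s\le30\delta$ and $e_s>30\delta$ separately. Now use $q^2\le\frac54\kappa^2+5(q-\kappa)^2$ for these entries, and $v^2-q_{sp(s)}^2\ge e_s(v-2\delta)$. The result is

$$v^2-\sum_{s'}q_{ss'}^2\ge \frac{ve_s}{5}-Ct\delta^2 .$$

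Thus $\mathcal E\ge\gamma[\Delta]/20-Ct^2L$, where $\Delta=\sum_s(x_s-y_{p(s)})^2$. Because $0\le\Delta\le t$, we have $e^{-\gamma\Delta/20}\le1-c\gamma\Delta/t$. Equations (S2) and (S4), together with independence, give

$$|I(Y)|^2\le6t^2e^{-2L}+\exp\big(Ct^2L-cN\gamma\,\mathbb E_Y\Delta/t\big).$$

This is negligible unless $\mathbb E_Y\Delta\le Ct^3L/(N\gamma)$.

In the remaining case, $\kappa_{sp(s)}\ge v-\delta-\mathbb E_Y\Delta/2>(v+\delta)/2$. The bound on column sums then makes $p$ a permutation. Permute the columns of $Y$ so that $p$ is the identity. The entries of $Q$ outside the $t$ diagonal blocks with indices $\{s,t+s\}$ have total squared modulus $\sum_s\mathrm{Var}(x_s-y_s)\le\mathbb E_Y\Delta$. The diagonal entries of $Q^{--}$ are within $\delta$ of $1-\nu$. Hence $Y=Q^{+-}(Q^{--})^{-1/2}$ satisfies $|Y_{\rm off}|^2\le C\,\mathbb E_Y\Delta\le r^2$, if $C_1$ is large. ∎

### B. Coordinates near a saddle

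Each $Y\in\Omega$ is a diagonal unitary times a matrix with positive diagonal. Parametrize the latter by $\rho$ and a complex matrix $z$ with zero diagonal:

$$Y_{\rm off}=\sqrt{1-\nu}\,\frac{z+z^\dagger}{2}+\frac1{\sqrt{1-\nu}}\,\frac{z-z^\dagger}{2},\qquad Y_{ss}^2=\nu+\rho_s-\sum_{s'\ne s}|Y_{ss'}|^2 .$$

The map $z\mapsto Y_{\rm off}$ preserves volume. Integrating over the $t$ phases turns $dY$ into $\pi^t\,dz\,d\rho$. On $\Omega$ we have $|z|+|\rho|\le Cr$.

At the origin, $\psi_0$ is supported on $a=b$. Under $\psi_0^2$ the $x_s$ are independent, with mean zero and variance $v$.

We continue all functions holomorphically in the real coordinates $\mathrm{Re}\,z$, $\mathrm{Im}\,z$ and $\rho$. At complex points, $\bar z$ and $\bar\psi$ mean the continuations of the conjugates.

**Lemma 2.** *For complex $(z,\rho)$ and $\theta\in\mathbb C^t$ of norm at most $c$, we have $|e^{\theta\cdot x}\psi_{z,\rho}|\le2$. Moreover,*

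$$\psi_{z,\rho}=\psi_0+\frac{\rho\cdot x}{2v}\psi_0+\sum_{s\ne s'}z_{ss'}\,\mathbf e_{ss'}+O(|z|^2+|\rho|^2). \tag{S5}$$

*Here $\mathbf e_{ss'}$ is a real unit vector supported on the histories with $a\setminus b=\{s\}$ and $b\setminus a=\{s'\}$.*

*Proof.* Let $\tilde Y$ be the continuation of $Y^\dagger$, and regard $\theta$ as a diagonal matrix. The Cauchy-Binet formula gives

$$|e^{\theta\cdot x}\psi|^2=e^{-2\nu\,\mathrm{Tr}\,\mathrm{Re}\,\theta}\,|\det(1-\tilde YY)|\,\det(1+Z^\dagger e^{2\mathrm{Re}\,\theta}Z).$$

Its logarithm is the real part of the trace of a convergent power series in $Y-\sqrt\nu$, $\tilde Y-\sqrt\nu$, their adjoints and $\mathrm{Re}\,\theta$. The coefficients do not depend on $t$. The trace of a product of at least two matrices is bounded by the product of their Hilbert-Schmidt norms. So the terms of degree at least two contribute $O(|z|^2+|\rho|^2+|\theta|^2)$.

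The constant and linear terms involve only the diagonals, which agree for $Y$ and $\tilde Y$. They can be read off from the diagonal case,

$$\sum_s\log\Big(e^{-2\nu\,\mathrm{Re}\,\theta_s}\big(|1-Y_{ss}^2|+e^{2\mathrm{Re}\,\theta_s}|Y_{ss}^2|\big)\Big),$$

where they vanish. This proves the bound. Cauchy's estimates then control all Taylor remainders uniformly in $t$.

The $\rho$ term in Eq. (S5) follows from the diagonal case. To first order, $Z_{\rm off}=z/(1-\nu)$. A minor has a term linear in $z_{ss'}$ exactly when $a\setminus b=\{s\}$ and $b\setminus a=\{s'\}$. Summing the squared coefficients over $a\cap b$ gives

$$(1-\nu)^{t-2}\Big(1+\frac{\nu}{1-\nu}\Big)^{t-2}=1 .\qquad ∎$$

### C. Global time translations

The sets $\Omega p$ are disjoint. If $Y\in\Omega p$, then $Y'\in\Omega p'$, where $p'=\sigma p\sigma^{-1}$.

Suppose that $p'\ne p$. By Eq. (S5), the entrywise moduli of $\psi_Y$ and $\psi_{Y'}$ are within $Cr$ of two copies of $\psi_0$, supported on $a=pb$ and on $a=p'b$. A history in both supports has $x_s=x_{s'}$ for a fixed pair $s\ne s'$. Hence

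$$\sum_\xi|\psi_Y(\xi)\psi_{Y'}(\xi)|\le1-2v+Cr .$$

So $|I(Y)|\le(1-v)^N$, which is negligible.

The permutations with $p'=p$ are the $t$ powers of $\sigma$. For these, $I(Yp)=I(Y)$, because $f$ is unchanged by permuting the sets $B_s$.

Finally, the constraint $\mathbf 1_B$ is redundant in the integral over $\Omega$. Indeed, $\Omega$ is invariant under $Y\mapsto Ye^{i\beta}$ for real diagonal $\beta$. This multiplies a summand of Eq. (S3) by $\exp\big(i\sum_s(\beta'_s-\beta_s)|B_s|\big)$. Averaging over $\beta$ forces all $|B_s|$ to be equal. Their sum is $tM$, because $|a_i|=|b_i|$.

We have shown that, up to negligible terms,

$$K=t\,\langle f\rangle,\qquad \langle F\rangle:=c_N\int_\Omega dY\sum_{\xi_1,\dots,\xi_N}F\,\mathbf 1_A\prod_i\overline{\psi_Y(\xi_i)}\,\psi_{Y'}(\xi_i). \tag{S6}$$

## IV. Quadratic fluctuations and the diffuson determinant

Let $k=\sum_s[d_s^2]$ count the disagreements between the two paths. The leading part of $f$ will be $e^{-\gamma k/2}$. The functional $\langle\cdot\rangle$ is not positive, so we control the corrections by adding sources.

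Call $\varphi=\varphi_1+\varphi_2+\varphi_3$ *admissible* if:

- $\varphi_1$ vanishes on $a=b$, and $\|\varphi_1\|_\infty\le\gamma/L$;
- $\varphi_2$ is a linear combination of the $x_sx_{s'}$ with $s\ne s'$, and $\|\varphi_2\|_\infty\le\min(\gamma/L,N^{-1/2})$;
- $\|\varphi_3\|_\infty\le1/N$.

The admissible functions form a convex set that is invariant under multiplication by complex phases.

**Lemma 3.** *Let $G(\varphi)=\langle e^{-\gamma k/2+[\varphi]}\rangle$. Then $G(0)=\mathcal D\,(1+O(\varepsilon))$, and $|G(\varphi)|\le C\mathcal D$ for all admissible $\varphi$.*

The proof occupies the rest of this section.

### A. Expansion of the action

Because of $\mathbf 1_A$, the integrand in Eq. (S6) is unchanged when $Y$ is multiplied on the left by a diagonal unitary. We can therefore use the coordinates $(z,\rho)$. Since each $[x_s]$ is an integer,

$$\mathbf 1_A=\int_{[-\pi,\pi]^t}\frac{d\alpha}{(2\pi)^t}\,e^{\sum_s\theta_s[x_s]},\qquad\theta=i\alpha-\frac{\rho+\rho'}{2v}.$$

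The sum over histories now factorizes. With $w=(z,\rho,\alpha)\in\mathbb R^{2t^2}$,

$$G=\frac{c_N}{2^t}\int dw\,\omega(w)^N,\qquad \omega=\sum_\xi\bar\psi_{z,\rho}\;m\,e^{\theta\cdot x}\,\psi_{z',\rho'},\qquad m=e^{-\gamma|d|^2/2+\varphi}. \tag{S7}$$

Split $z=z_\parallel+z_\perp$ orthogonally, where $z_\parallel$ is the shift-invariant part. Let $\zeta=(z_\perp,\rho,\alpha)$. We expand $\omega$ for complex $|w|\le c$ in three steps.

*Step 1: $m=1$.* We have $\psi_{z',\rho'}=T\psi_{z,\rho}$ for a fixed signed permutation matrix $T$. The vector $\psi_\parallel=\psi_{z_\parallel,0}$ is fixed by $T$. Since $\bar\psi\cdot\psi=1$,

$$\omega-1=(\bar\psi-\bar\psi_\parallel)\cdot(T-1)(\psi-\psi_\parallel)+\bar\psi\cdot(e^{\theta\cdot x}-1)T\psi .$$

Both terms vanish to second order at $\zeta=0$. For the second term this holds because $\bar\psi_\parallel\cdot x_s\psi_\parallel=0$, by the definition of $\rho_s$. By Eq. (S5), the quadratic Taylor polynomial of $\omega-1$ at the origin is

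$$\bar z\cdot(z'-z)-\frac{(\rho-\rho')^2}{8v}+\frac{\theta\cdot(\rho+\rho')}{2}+\frac{v\theta^2}{2}=\bar z\cdot(z'-z)-\frac{\rho^2}{2v}-\frac{v\alpha^2}{2}.$$

This polynomial depends only on $\zeta$. The remainder vanishes with its gradient at $\zeta=0$, and its Hessian is $O(|w|)$ by Lemma 2 and Cauchy's estimates. The remainder is therefore $O(|w||\zeta|^2)$.

*Step 2: $m=e^{-\gamma|d|^2/2}$.* The function $m-1$ vanishes on $a=b$ and is bounded by $\gamma t$. It equals $e^{-\gamma}-1$ on the support of each $\mathbf e_{ss'}$. By Eq. (S5), it adds $(e^{-\gamma}-1)\,\bar z\cdot z'+O(\gamma t|w|^3)$ to $\omega$.

*Step 3: the source.* Histories with $a\ne b$ contribute a further $O(\|\varphi\|_\infty|w|^2)$. On $a=b$ we have $e^\varphi-1=\varphi_2+O(1/N)$, and $\varphi_2\psi_0$ is orthogonal to $\psi_0$ and to every $x_s\psi_0$. So the source changes $\omega$ by $O(\gamma|w|^2/L+1/N)$.

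The quadratic action is thus

$$S_2(w)=\bar z\cdot(z-e^{-\gamma}z')+\frac{\rho^2}{2v}+\frac{v\alpha^2}{2}.$$

Its first term defines the massive diffuson in discrete time. Let $\|w\|_*^2=\gamma|w|^2+|\zeta|^2/t^2$. For real $w$,

$$\mathrm{Re}\;\bar z\cdot(z-e^{-\gamma}z')=(1-e^{-\gamma})|z|^2+\tfrac12e^{-\gamma}|z-z'|^2,$$

and $|z-z'|\ge c|z_\perp|/t$. Hence $\mathrm{Re}\,S_2\ge c\|w\|_*^2$. For complex $w$ we have $|S_2|\le C\min(|w|^2,t^2\|w\|_*^2)$. Taking the logarithm gives, for complex $|w|\le c/t^2$,

$$|N\log\omega+NS_2|\le CN\|w\|_*^2\,t^2|w|+C\big(1+N\|w\|_*^2/L\big). \tag{S8}$$

The last term is absent when $\varphi=0$.

### B. Gaussian integration

We first restrict the domain. On $\Omega$, $|z|+|\rho|\le Cr\le C\varepsilon/t^2$. For any real $\alpha$, Lemma 2 gives

$$|\omega|\le\prod_s|1-\nu+\nu e^{i\alpha_s}|+C(\sqrt t\,\delta+r^2)\le e^{-c|\alpha|^2}+C\varepsilon/t^4 .$$

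So the region $|\alpha|>c/t^2$ contributes at most $N^{Ct^2}e^{-cN/t^4}$, which is negligible. In the remaining region, Eq. (S8) gives $|\omega|^N\le Ce^{-N\mathrm{Re}\,S_2/2}$. We may therefore restrict to the ellipsoid $N\,\mathrm{Re}\,S_2\le L$, which lies inside the integration domain.

The integral over this ellipsoid oscillates, and its dimension grows with $t$. The following estimate preserves the cancellations.

**Lemma 4.** *Let $S$ be a complex quadratic form on $\mathbb R^n$, $n\le L$, with positive definite real part. Extend $\sqrt{\mathrm{Re}\,S}$ to a Hermitian norm on $\mathbb C^n$. If $F$ is holomorphic and $|F|\le1$ on the complex ball of radius $3\sqrt L$, then*

$$\Big|\int_{\mathrm{Re}\,S\le L}e^{-S}F\Big|\le2\Big|\int_{\mathbb R^n}e^{-S}\Big|+C\,2^ne^{-L/4}\int_{\mathbb R^n}e^{-\mathrm{Re}\,S}.$$

*Proof.* Choose real coordinates in which $S=\sum_j(1+i\mu_j)h_j^2$, with $\mu_j$ real. The homogeneous parts of $F$ satisfy $|F_l(h)|\le(|h|/3\sqrt L)^l$. Let $\mathbb E$ denote the average with density proportional to $e^{-|h|^2}$. Then $\mathbb E|h|^{2l}\le(2L)^l$ for $l\le L$, and $\mathbb P(|h|^2>L)\le2^{n/2}e^{-L/2}$.

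In units of $\int e^{-\mathrm{Re}\,S}$, dropping the terms with $l>L$ costs $O(3^{-L})$. By Cauchy-Schwarz, extending the integral of the other terms to $\mathbb R^n$ costs $O(2^ne^{-L/4})$. For each of these polynomials, rotation of the contours gives

$$\int e^{-S}F_l=\Big(\int e^{-S}\Big)\,\mathbb E\,F_l\big((1+i\mu)^{-1/2}h\big).$$

Since $|1+i\mu_j|\ge1$, the last factor has modulus at most $2^{-l}$. Summing over $l$ proves the lemma. ∎

Take $S=NS_2$ and $F=\omega^Ne^{NS_2}$. On the complex ball of Lemma 4, $N\|w\|_*^2\le CL$, so $|w|\le C\sqrt{L/(N\gamma)}$. By Eq. (S8), $|F|\le C$ for admissible $\varphi$. For $\varphi=0$,

$$|F-1|\le Ct^2L^{3/2}/\sqrt{N\gamma}\le C\varepsilon .$$

Apply Lemma 4 to a multiple of $F$ in the first case, and of $F-1$ in the second. The tail terms are negligible, because $c_N\int e^{-N\mathrm{Re}\,S_2}\le N^{Ct^2}$.

It remains to evaluate the Gaussian integral. The shift $z\mapsto z'$ permutes the off-diagonal entries in $t-1$ cycles of length $t$. So the map $z\mapsto z-e^{-\gamma}z'$ has determinant $(1-e^{-\gamma t})^{t-1}=1/\mathcal D$. Therefore

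$$\frac{c_N}{2^t}\int e^{-NS_2}=\frac{c_N}{2^t}\Big(\frac\pi N\Big)^{t(t-1)}\mathcal D\,\Big(\frac{2\pi}N\Big)^t=\mathcal D\,\big(1+O(t^3/N)\big).$$

This proves Lemma 3. ∎

## V. Corrections to the dephasing mass

Write $E_{ij}=\sum_s\big(x_s(\xi_i)d_s(\xi_j)+d_s(\xi_i)y_s(\xi_j)\big)$. When $\mathbf 1_A=1$, Eq. (S1) becomes $f=e^{-\gamma k/2-R}$, where

$$\begin{aligned}R={}&\frac{g^2}{2N}\sum_{s\ne s'}[x_sx_{s'}][d_sd_{s'}]+\frac{g^2}{4N}\sum_{s,s'}\Big([y_sy_{s'}-x_sx_{s'}][d_sd_{s'}]+2[x_sd_{s'}][d_sy_{s'}]\Big)\\&+\sum_{l\ge4}c_l\Big(\frac{g^2}{2N}\Big)^{l/2}\sum_{i,j}E_{ij}^l .\end{aligned} \tag{S9}$$

Every function in brackets is bounded by 1, and all except $x_sx_{s'}$ vanish on $a=b$. Likewise, $\sum_{ij}E_{ij}^l$ is a sum of $(2t)^l$ products of two brackets. In each product both functions are bounded by 1, and at least one vanishes on $a=b$.

Rescale all these functions to make them admissible. Then $R$ is a linear combination of products $[\varphi][\tilde\varphi]$ with admissible $\varphi,\tilde\varphi$. The sum $\eta$ of the absolute values of the coefficients obeys

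$$\eta\le C\frac{\gamma t^2}{N}\,\frac L\gamma\Big(\frac L\gamma+\sqrt N\Big)+\frac{NL}{\gamma}\sum_{l\ge4}\Big(Ct\sqrt{\frac\gamma N}\Big)^l\le\frac{Ct^2L}{\sqrt{N\gamma}} .$$

Set $n_0=\lceil t^2\log N\rceil$, so that $n_0\eta\le C\varepsilon$. Both $f$ and $e^{-\gamma k/2}$ lie in $(0,1]$, so Taylor's theorem gives

$$\Big|f-e^{-\gamma k/2}\sum_{j<n_0}\frac{(-R)^j}{j!}\Big|\le\frac{|R|^{n_0}}{n_0!}. \tag{S10}$$

*The polynomial terms.* Let $\varphi^{(1)},\dots,\varphi^{(n)}$ be admissible. By Lemma 3, $|G(\sum_lh_l\varphi^{(l)})|\le C\mathcal D$ on the polydisc $|h_l|\le1/n$. Cauchy's estimate gives

$$\Big|\Big\langle e^{-\gamma k/2}\prod_{l=1}^n[\varphi^{(l)}]\Big\rangle\Big|\le C\mathcal D\,n^n .$$

Hence, for $1\le j<n_0$,

$$\frac{|\langle e^{-\gamma k/2}R^j\rangle|}{j!}\le C\mathcal D\,\frac{(2j)^{2j}\eta^j}{j!}\le C\mathcal D\,(4e\,n_0\eta)^j .$$

These terms sum to $O(\varepsilon\mathcal D)$. The term $j=0$ is $G(0)$.

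*The remainder.* Let $Y\in\Omega$. By Eq. (S5), a history has $a\ne b$ with probability $O(r^2)$, and $\mathbb E_Yx_sx_{s'}=O(r^2)$ for $s\ne s'$. Note that $Nr^2\ge cL$. By the Chernoff and Hoeffding bounds, the following both hold with probability at least $1-e^{-9L}$:

- at most $CNr^2$ modes have $a_i\ne b_i$;
- $|[x_sx_{s'}]|\le C(Nr^2+\sqrt{NL})$ for all $s\ne s'$.

On this event Eq. (S9) gives

$$|R|\le C\gamma t^2r^2\big(Nr^2+\sqrt{NL}\big)+Ct^4r^2\le Ct^2\varepsilon\le t^2 .$$

For every configuration with $\mathbf 1_A=1$ we also have $|R|\le Ct^2N\le N^2$. Hence

$$\mathbb E_Y\mathbf 1_A|R|^{2n_0}\le t^{4n_0}+N^{4n_0}e^{-9L}\le2t^{4n_0}.$$

By Eq. (S4), the remainder in Eq. (S10) contributes at most

$$2(N+1)^{t^2}\,\frac{t^{2n_0}}{n_0!}\le2(N+1)^{t^2}\Big(\frac e{\log N}\Big)^{n_0},$$

which is negligible.

Thus $\langle f\rangle=\mathcal D\,(1+O(\varepsilon))$. Together with Eq. (S6), this proves the Theorem. ∎

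## VI. The rank-one interaction

Let $O=\sum_i\lambda_in_i$ act on $\mathcal H=\Lambda^M\mathbb C^N$, and put $O_\pm=O\otimes1\pm1\otimes O$. Then

$$e^{-iV}\otimes e^{-iV}=e^{-iUO_+^2/4}\,e^{-iUO_-^2/4}.$$

By Pieri's rule, $\mathcal H\otimes\mathcal H$ is a sum of $\min(M,N-M)+1$ inequivalent irreducible representations of $U(N)$. Let $P_j$ be their projectors and $D_j$ their dimensions. The swap of the two factors acts as a sign on each of them. The operator $O_+$ is a generator of $U(N)$, so it commutes with every $P_j$.

Now $\mathrm{Tr}\,W^2$ is the trace of $W\otimes W$ times the swap. Schur orthogonality, followed by Cauchy-Schwarz, gives

$$\mathbb E_u|\mathrm{Tr}\,W^2|^2=\sum_j\frac{|P_je^{-iUO_-^2/4}P_j|^2}{D_j}\ge\sum_j\Big|\frac{\mathrm{Tr}\,P_je^{-iUO_-^2/4}}{D_j}\Big|^2 .$$

By Jensen's inequality, moving the average over $\lambda$ inside the modulus can only lower this bound. The averaged operator $\mathbb E_\lambda e^{-iUO_-^2/4}$ is diagonal in the occupation basis. Its entry on $|A_1\rangle|A_2\rangle$ is

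$$\big(1+iU|A_1\triangle A_2|/2\big)^{-1/2}.$$

This number has modulus at least $(1+U^2N^2/4)^{-1/4}$ and argument in $[-\pi/4,\pi/4]$. The diagonal of $P_j/D_j$ is a probability vector. Taking real parts, each term in the sum is therefore at least $(4+U^2N^2)^{-1/2}$. Summing over $j$ proves Eq. (5). ∎
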